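\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]

\newcommand{\vc}[1]{\mathbf{#1}}
\newcommand{\tn}[1]{\mathbb{#1}}
\newcommand{\vu}{\vc{u}}
\newcommand{\vm}{\vc{m}}
\newcommand{\Div}{\operatorname{div}_x}
\newcommand{\Grad}{\nabla_x}
\newcommand{\Del}{\Delta_x}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dx}{\,{\rm d}x}
\newcommand{\dt}{\,{\rm d}t}
\newcommand{\ds}{\,{\rm d}s}
\newcommand{\ep}{\varepsilon}
\newcommand{\mean}[1]{\langle #1\rangle}

\title{On a short construction of weak solutions to the 2D Savage--Hutter model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Feireisl, Gwiazda and \'Swierczewska-Gwiazda that the two-dimensional Savage--Hutter system has infinitely many bounded weak solutions for any $C^2$ initial data with positive height. The proof iterates one explicit perturbation, which preserves a pointwise energy constraint and removes a fixed fraction of the defect. We also show that one regularity assertion of the original statement, the continuity of $\Div\vu$, is false as printed. It must be read as the continuity of $\Div(h\vu)$.
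\end{abstract}

\section{Introduction}
\label{i}

A thin layer of granular material sliding under gravity can be described by its height $h=h(t,x)$ and its depth-averaged velocity $\vu=\vu(t,x)$, see Gray, Tai and Noelle \cite{GTN} and Hutter, Wang and Pudasaini \cite{HWP}. With Coulomb friction at the base, these obey the \emph{Savage--Hutter system}
\begin{gather}
\partial_t h+\Div(h\vu)=0, \label{i1}\\
\partial_t(h\vu)+\Div(h\vu\otimes\vu)+\Grad(ah^2)=h\Big(-\gamma\frac{\vu}{|\vu|}+\vc f\Big). \label{i2}
\end{gather}
The coefficients $a,\gamma\geq0$ and the force $\vc f$ are given. We work on the torus $\Omega=\tn R^2/\tn Z^2$, write $Q=[0,T]\times\Omega$, and prescribe
\begin{equation}\label{i3}
h(0,\cdot)=h_0,\qquad \vu(0,\cdot)=\vu_0 .
\end{equation}

Smooth solutions can form shocks, so a global theory needs generalized solutions. Gwiazda obtained entropy solutions in one dimension \cite{Gw1} and measure-valued solutions in two \cite{Gw2}. Here, a \emph{weak solution} of (\ref{i1}--\ref{i3}) is a triple $[h,\vu,\vc B]$ such that
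\begin{equation}\label{i4}
\int_Q\big(h\,\partial_t\varphi+h\vu\cdot\Grad\varphi\big)\dx\dt=-\int_\Omega h_0\,\varphi(0,\cdot)\dx
\end{equation}
for all $\varphi\in C^1_c([0,T)\times\Omega)$, and
\begin{multline}\label{i5}
\int_Q\big(h\vu\cdot\partial_t\Phi+h\vu\otimes\vu:\Grad\Phi+ah^2\Div\Phi\big)\dx\dt\\
=\int_Q h(\gamma\vc B-\vc f)\cdot\Phi\dx\dt-\int_\Omega h_0\vu_0\cdot\Phi(0,\cdot)\dx
\end{multline}
for all $\Phi\in C^1_c([0,T)\times\Omega;\tn R^2)$. The friction direction $\vc B$ satisfies $|\vc B|\leq1$, and $\vc B=\vu/|\vu|$ wherever $\vu\neq0$.

Feireisl, Gwiazda and \'Swierczewska-Gwiazda \cite[Theorem 2.1]{FGS} showed that all $C^2$ data with $h_0>0$ give rise to infinitely many weak solutions. They used the convex integration method of De Lellis and Sz\'ekelyhidi \cite{DS1,DS2}, which had been carried over to compressible flows in \cite{Ch,CFK}. Their proof recasts the problem as an Euler system with nonlocal coefficients. It then combines a Baire category argument with an oscillatory lemma quoted from Donatelli, Feireisl and Marcati \cite{DFM}. Feireisl \cite{Fe} developed this scheme into an abstract theorem resting on the same lemma. A recent general framework, covering the shallow water equations, is due to Boutros, Markfelder and Titi \cite{BMT}.

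In Section \ref{I} we prove the theorem directly. We need no oscillatory lemma from the literature, no description of a convex hull, no category argument, and no continuity properties of nonlocal coefficients. Beyond elementary analysis, the only input is that the Green function of the torus has an integrable gradient.

Several ideas are borrowed. From \cite{FGS} we take the device of prescribing the height and the kinetic energy, which makes the friction linear, and the treatment of the mean momentum by an ordinary differential equation. The pressure is absorbed in a traceless stress, as suggested in \cite{Fe}. Subsolutions and third-order potentials for localized waves come from \cite{DS2}. Iteration in place of Baire's theorem is explained by Sz\'ekelyhidi \cite{Sz}. Luo, Xie and Xin \cite{LXX} iterate in the presence of a constant-coefficient linear source, which they treat as a lower order error.

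The closest argument is that of Demmel and Wiedemann \cite{DW} for the incompressible Euler system. They oscillate along the top eigenvector of the Reynolds stress, so that the stress changes by a rank-one matrix and the defect decays geometrically. We use the same direction. As they point out, however, their perturbation controls only the total energy. The present problem needs pointwise control, both to bound $\vu$ and to linearize the friction. Our main observation is that a traceless wave also produces a rank-one change. The admissible amplitudes then form an asymmetric interval, and the product of its endpoints is proportional to the defect. A wave profile adapted to this interval gives pointwise control and geometric decay together.

One correction to the statement is unavoidable. The regularity class printed in \cite[Theorem 2.1]{FGS} includes $\Div\vu\in C(Q)$, whereas the construction given there yields the continuity of $\Div(h\vu)$. In Section \ref{d} we exhibit smooth data for which \emph{no} weak solution belongs to the printed class. We therefore prove the theorem with $\Div(h\vu)$ in place of $\Div\vu$, keeping all hypotheses and all other conclusions. Section \ref{c} contains some final comments.

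\section{Infinitely many weak solutions}
\label{I}

We first fix the height by a formula. For each large constant $\Lambda$ we then construct one solution with $h|\vu|^2=\Lambda$, as the strong limit of a sequence of subsolutions. Varying $\Lambda$ gives infinitely many solutions. The data are assumed to satisfy
\begin{equation}\label{I1}
h_0\in C^2(\Omega),\qquad h_0>0,\qquad \vu_0\in C^2(\Omega;\tn R^2).
\end{equation}

\begin{Theorem}\label{T1}
Let $T>0$, let $h_0,\vu_0$ satisfy \eqref{I1}, and let $a,\gamma\in C^2(\Omega)$, $a,\gamma\geq0$, $\vc f\in C^1(Q;\tn R^2)$.

Then the problem {\rm(\ref{i1}--\ref{i3})} has infinitely many weak solutions such that
\begin{gather*}
h,\ \partial_th,\ \Grad h\in C^1(Q),\qquad h>0,\qquad \Div(h\vu)\in C^1(Q),\\
\vu\in C_{\rm weak}([0,T];L^2(\Omega;\tn R^2))\cap L^\infty(Q;\tn R^2),\qquad \vc B\in L^\infty(Q;\tn R^2).
\end{gather*}
More precisely, for every sufficiently large constant $\Lambda$ there is such a solution with $h|\vu|^2=\Lambda$ a.e.\ in $Q$.
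\end{Theorem}

The proof occupies the rest of this section. We write $\mean{b}=\int_\Omega b\dx$, $\eta^\perp=(-\eta_2,\eta_1)$ and $\Grad^\perp=(-\partial_{x_2},\partial_{x_1})$. For a symmetric matrix, $\tn A>0$ means that $\tn A$ is positive definite.

\subsection{Ansatz for the height}

Let $\vm_0=h_0\vu_0=(m_{0,1},m_{0,2})$ and $\tau(t)=\ep\sin(t/\ep)$. With $\vc e_1,\vc e_2$ the standard basis, set
\begin{align*}
h(t,x)&=h_0(x)-\sum_{i=1}^2\big[m_{0,i}(x+\tau(t)\vc e_i)-m_{0,i}(x)\big],\\
\overline\vm(t,x)&=\tau'(t)\sum_{i=1}^2m_{0,i}(x+\tau(t)\vc e_i)\,\vc e_i .
\end{align*}
As $|h-h_0|\leq2\ep\|\Grad\vm_0\|_\infty$, we can fix $\ep>0$ so small that $h>0$. Then
\begin{equation}\label{I2}
\begin{gathered}
h\in C^2(Q),\quad h>0,\quad \overline\vm\in C^2(Q;\tn R^2),\\
\partial_th+\Div\overline\vm=0,\quad h(0,\cdot)=h_0,\quad \overline\vm(0,\cdot)=\vm_0 .
\end{gathered}
\end{equation}
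No other property of $h$ and $\overline\vm$ will be used.

\subsection{Kinetic energy}

For a constant $\Lambda\geq1$ put
\[
\beta=\gamma\sqrt{h/\Lambda},\qquad \vc g=h\vc f-\Grad(ah^2).
\]
If the momentum $\vm=h\vu$ satisfies $|\vm|^2=\Lambda h$, then $\vu\neq0$ and $h\gamma\vu/|\vu|=\beta\vm$. It therefore suffices to find a vector field $\vm$ and a symmetric matrix field $\tn S$ solving the \emph{linear} problem
\begin{equation}\label{I3}
\begin{gathered}
\partial_th+\Div\vm=0,\qquad \partial_t\vm+\beta\vm+\Div\tn S=\vc g,\\
\vm(0,\cdot)=\vm_0,\qquad \tr\tn S=\Lambda,
\end{gathered}
\end{equation}
together with the constraint $\tn S=\vm\otimes\vm/h$. The equations and the initial condition in \eqref{I3} are understood weakly, with the test functions of \eqref{i4}, \eqref{i5}.

\subsection{Determining a corrector}

For a vector field $\vc v$, the matrix
\[
\tn M[\vc v]=\Grad\vc v+\Grad^t\vc v-(\Div\vc v)\,\tn I
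\]
is symmetric and traceless, and $\Div\tn M[\vc v]=\Del\vc v$. Let $G$ be the Green function of the torus, so that $\Del(G*b)=b-\mean b$. It is smooth away from the origin, and $G-\frac1{2\pi}\log|x|$ is smooth near the origin. Hence $\Grad G\in L^1(\Omega)$.

\begin{Lemma}\label{L1}
For each $\vc b\in C(Q;\tn R^2)$ there are $\vc V\in C^1([0,T];\tn R^2)$ and a continuous, symmetric, traceless matrix field $\tn A$ on $Q$ such that
\[
\vc V'+\beta\vc V+\Div\tn A=\vc b,\qquad \vc V(0)=0,\qquad \|\vc V\|_\infty+\|\tn A\|_\infty\leq C\|\vc b\|_\infty .
\]
The constant $C$ is independent of $\vc b$ and of $\Lambda\geq1$.
\end{Lemma}

\begin{proof}
Solve $\vc V'+\mean\beta\vc V=\mean{\vc b}$, $\vc V(0)=0$. Since $0\leq\beta\leq\gamma\sqrt h$, we have $|\vc V|\leq T\|\vc b\|_\infty$ and $|\vc V'|\leq C\|\vc b\|_\infty$. The continuous field $\vc b-\vc V'-\beta\vc V$ has zero mean at each time. Take $\tn A=\tn M[G*(\vc b-\vc V'-\beta\vc V)]$. Its continuity and its bound follow from $\Grad G\in L^1(\Omega)$.
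\end{proof}

\subsection{Convex integration}

\subsubsection{Subsolutions}

A \emph{subsolution} is a solution $[\vm,\tn S]$ of \eqref{I3} which is continuous on $Q$ and satisfies
\[
\mathcal R(\vm,\tn S):=\tn S-\frac{\vm\otimes\vm}{h}>0\quad\text{on }Q .
\]
With the norm $\|\vm\|^2=\int_Q|\vm|^2h^{-1}\dx\dt$, its \emph{defect} is
\begin{equation}\label{I4}
D[\vm]=\int_Q\tr\mathcal R(\vm,\tn S)\dx\dt=\Lambda T-\|\vm\|^2>0 .
\end{equation}

Subsolutions exist for all large $\Lambda$. Indeed, apply Lemma \ref{L1} to $\vc b=\vc g-\partial_t\overline\vm-\beta\overline\vm$, and set
\begin{equation}\label{I5}
\vm_1=\overline\vm+\vc V,\qquad \tn S_1=\frac\Lambda2\tn I+\tn A .
\end{equation}
This pair solves \eqref{I3}. Both $\vm_1$ and $\tn A$ are bounded independently of $\Lambda\geq1$, so $\mathcal R(\vm_1,\tn S_1)>0$ once $\Lambda$ is large. We fix any such $\Lambda$.

\subsubsection{Reducing the defect}

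\begin{Lemma}\label{L2}
For every subsolution $[\vm,\tn S]$ there is a subsolution $[\widetilde\vm,\widetilde{\tn S}]$ with
\[
D[\widetilde\vm]\leq\tfrac56D[\vm],\qquad \|\widetilde\vm-\vm\|^2\leq2D[\vm].
\]
\end{Lemma}

\begin{proof}
Write $d=\tr\mathcal R(\vm,\tn S)$.

\medskip
\emph{Step 1: One point.} Fix a point of $Q$ and evaluate all fields there. Let $\xi$ be a unit eigenvector for the larger eigenvalue of $\mathcal R(\vm,\tn S)$. This eigenvalue is at least $d/2$. Define $\eta$ by $\eta^\perp=\xi$, and put
\[
c=\frac{\vm\cdot\eta}{h},\qquad \tn Z_0=c\,(\xi\otimes\eta+\eta\otimes\xi).
\]
Since $\vm=(\vm\cdot\xi)\xi+hc\eta$, expanding the tensor product gives
\begin{equation}\label{I6}
\mathcal R(\vm+r\xi,\tn S+r\tn Z_0)=\mathcal R(\vm,\tn S)-q(r)\,\xi\otimes\xi,\qquad q(r)=\frac{r^2+2r\,\vm\cdot\xi}{h}.
\end{equation}
The equation $q(r)=d/3$ has roots $r^-<0<r^+$ with $r^-r^+=-hd/3$. Between the roots $q\leq d/3<d/2$, whence
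\begin{equation}\label{I7}
\mathcal R(\vm+r\xi,\tn S+r\tn Z_0)>0\quad\text{for all }r\in[r^-,r^+].
\end{equation}

Consider the $1$-periodic step function equal to $r^+$ on a fraction $-r^-/(r^+-r^-)$ of the period and to $r^-$ on the rest. It has mean zero and mean square $-r^-r^+=hd/3$. Mollifying it, we get a smooth $1$-periodic function $p:\tn R\to[r^-,r^+]$ of mean zero with
\begin{equation}\label{I8}
\int_0^1p^2\ds>\frac{hd}{4}.
\end{equation}
Taking the mean-zero primitive three times, we write $p=P'''$ with $P$ smooth and periodic.

\medskip
\emph{Step 2: Localization.} Keep $\xi,\eta,c,\tn Z_0,r^\pm,p,P$ frozen. By continuity of $h,\vm,\tn S$, the inequalities \eqref{I7} and \eqref{I8} persist on a small open coordinate box around the chosen point. Finitely many such boxes cover $Q$. We label them, and their frozen quantities, by an index $j$.

Remove from each box the closures of its predecessors, and intersect with $(0,T)\times\Omega$. This yields disjoint open sets $U_j$ covering $Q$ up to a null set. Choose $\chi_j\in C^\infty_c(U_j)$ with $0\leq\chi_j\leq1$ and
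\begin{equation}\label{I9}
\sum_j\int_Q\chi_j^2\,d\dx\dt\geq\tfrac45D[\vm].
\end{equation}

\medskip
\emph{Step 3: Waves.} In the coordinates of the $j$-th box let $\theta_j=\eta_j\cdot x-c_jt$. For $k\geq1$ define
\[
\phi=k^{-3}\sum_j\chi_jP_j(k\theta_j),\qquad \vc w=\Del\Grad^\perp\phi,\qquad \tn W=\tn M[\Grad^\perp\phi].
\]
Then $\Div\vc w=0$ and $\Div\tn W=\vc w$, so that
\[
\partial_t\vc w+\beta\vc w-\Div(\partial_t\tn W+\beta\tn W)=-\tn W\Grad\beta .
\]
Let $\vc V,\tn A$ be given by Lemma \ref{L1} with $\vc b=\tn W\Grad\beta$. The continuous pair
\[
\widetilde\vm=\vm+\vc w+\vc V,\qquad \widetilde{\tn S}=\tn S-\partial_t\tn W-\beta\tn W+\tn A
\]
solves \eqref{I3}, because $\vc w$ and $\vc V$ vanish at $t=0$, while $\tn W$ and $\tn A$ are symmetric and traceless.

Now let $k\to\infty$. The matrix $\tn W$ involves only two derivatives of $\phi$, so $\tn W$, $\vc V$ and $\tn A$ are $O(1/k)$ uniformly on $Q$. The fields $\vc w$ and $\partial_t\tn W$ involve three derivatives, and every term in which a derivative falls on $\chi_j$ is $O(1/k)$. Thus, uniformly on $Q$,
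\begin{equation}\label{I10}
\begin{aligned}
\widetilde\vm&=\vm+\sum_j\chi_j\,p_j(k\theta_j)\,\xi_j+O(1/k),\\
\widetilde{\tn S}&=\tn S+\sum_j\chi_j\,p_j(k\theta_j)\,\tn Z_{0,j}+O(1/k).
\end{aligned}
\end{equation}
At any point at most one $\chi_j$ is nonzero, and $\chi_jp_j(k\theta_j)\in[r_j^-,r_j^+]$. By compactness, the matrices in \eqref{I7} are uniformly positive definite on $\operatorname{supp}\chi_j\times[r_j^-,r_j^+]$, and so is $\mathcal R(\vm,\tn S)$ on $Q$. Hence $[\widetilde\vm,\widetilde{\tn S}]$ is a subsolution for all large $k$.

\medskip
\emph{Step 4: The gain.} The functions $p_j(k\theta_j)$ and $p_j^2(k\theta_j)$ converge weakly in $L^2(U_j)$ to their means, which are $0$ and $\int_0^1p_j^2\ds$. By (\ref{I8}--\ref{I10}), $\widetilde\vm\to\vm$ weakly in $L^2$, and
\[
\|\widetilde\vm-\vm\|^2\to\ell:=\sum_j\int_Q\frac{\chi_j^2}{h}\Big(\int_0^1p_j^2\ds\Big)\dx\dt\geq\tfrac15D[\vm].
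\]
It follows from \eqref{I4} that $D[\widetilde\vm]\to D[\vm]-\ell\leq\frac45D[\vm]$. Since $D[\widetilde\vm]>0$, we also have $\ell\leq D[\vm]$. Any sufficiently large $k$ gives the two required inequalities.
\end{proof}

\subsubsection{Passage to the limit and infinitely many solutions}

Starting from \eqref{I5}, Lemma \ref{L2} produces subsolutions $[\vm_n,\tn S_n]$ with
\[
D[\vm_n]\leq(5/6)^{n-1}\Lambda T,\qquad \|\vm_{n+1}-\vm_n\|^2\leq2(5/6)^{n-1}\Lambda T .
\]
The increments are summable, so $\vm_n\to\vm$ strongly in $L^2(Q;\tn R^2)$. The norm of a positive definite matrix is at most its trace, so $\mathcal R(\vm_n,\tn S_n)\to0$ in $L^1(Q)$. Therefore $\tn S_n\to\vm\otimes\vm/h$ in $L^1(Q)$, and the pair $[\vm,\vm\otimes\vm/h]$ solves \eqref{I3}.

In particular $|\vm|^2=\Lambda h$ a.e. The fields $\vu=\vm/h$ and $\vc B=\vu/|\vu|$ are thus bounded, and $\beta\vm=h\gamma\vc B$. This gives \eqref{i4} and \eqref{i5}, and $\Div(h\vu)=-\partial_th\in C^1(Q)$.

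By \eqref{i5}, for each $\Phi\in C^1(\Omega;\tn R^2)$ the function $t\mapsto\mean{\vm\cdot\Phi}$ agrees a.e.\ with a Lipschitz function whose initial value is $\mean{\vm_0\cdot\Phi}$. As $\vm$ is bounded, it has a representative in $C_{\rm weak}([0,T];L^2(\Omega;\tn R^2))$. So does $\vu$, because $1/h$ is continuous.

Finally, $h|\vu|^2=\Lambda$ a.e., so different values of $\Lambda$ give different solutions. Theorem \ref{T1} is proved.\qed

\section{Divergence of the velocity}
\label{d}

The solutions of Theorem \ref{T1} satisfy
\begin{equation}\label{d1}
h\Div\vu=-\partial_th-\vu\cdot\Grad h ,
\end{equation}
so $\Div\vu$ is bounded. Its continuity would force the component of $\vu$ along $\Grad h$ to be continuous. We show that this cannot be achieved in general, by any construction.

\subsection{An obstruction at the initial time}

\begin{Proposition}\label{P1}
Let $a=\gamma=1$ and $\vc f=0$. Let $h_0>0$ and $\vu_0$ be smooth on $\Omega$, with
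\[
h_0=1+|x|^2,\qquad \vu_0=-x\qquad\text{in the disc }K=\{|x|\leq1/4\}.
\]
Then for no $T>0$ is there a weak solution with
\[
h\in C^2(Q),\quad \vu\in C_{\rm weak}([0,T];L^2(\Omega;\tn R^2))\cap L^\infty(Q;\tn R^2),\quad \Div\vu\in C(Q).
\]
\end{Proposition}

\begin{proof}
Suppose there is one. It satisfies \eqref{d1}, so $\vu\cdot\Grad h$ agrees a.e.\ with a function $z\in C(Q)$. By weak continuity, $z(0,x)=\vu_0\cdot\Grad h_0=-2|x|^2$ in $K$. Since $\vu$ is bounded and $\Grad h(t,x)\to2x$ uniformly in $K$ as $t\to0$, we obtain
\begin{equation}\label{d2}
\big\|\vu\cdot x+|x|^2\big\|_{L^\infty((0,\delta)\times K)}\to0\quad\text{as }\delta\to0 .
\end{equation}

For $\varphi\in C^\infty(\Omega)$, test the continuity equation with $\varphi$ and the momentum equation with $\Grad\varphi$. For a.e.\ $t$ this gives
\[
\int_\Omega\big(\partial_t^2h-\Del(h^2)\big)\varphi\dx=\int_\Omega h\big(\vu\otimes\vu:\Grad^2\varphi-\vc B\cdot\Grad\varphi\big)\dx .
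\]
Fix a smooth nondecreasing function $\psi$ equal to $-1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. For small $\ep>0$ take $\varphi=\ep^2\psi(|x|^2/\ep^2)$. With $\psi'$ and $\psi''$ evaluated at $|x|^2/\ep^2$, the identity becomes
\begin{multline}\label{d3}
2\int_Kh\psi'\big(|\vu|^2-\vc B\cdot x\big)\dx\\
=\int_K\big(\partial_t^2h-\Del(h^2)\big)\varphi\dx-\frac4{\ep^2}\int_Kh\psi''(\vu\cdot x)^2\dx .
\end{multline}

Both $\psi'$ and $\psi''$ vanish outside the annulus $\ep^2\leq|x|^2\leq2\ep^2$. By \eqref{d2}, we can choose a small time $t$, depending on $\ep$, at which \eqref{d3} holds and
\[
\tfrac12\leq h\leq2,\qquad \tfrac12\ep^2\leq-\vu\cdot x\leq3\ep^2\qquad\text{a.e.\ in this annulus}.
\]
The right-hand side of \eqref{d3} is then at most $C\ep^4$, with $C$ independent of $\ep$ and $t$.

On the other hand, $\vu\neq0$ a.e.\ in the annulus, so that
\[
|\vu|^2-\vc B\cdot x\geq|\vu|^2+\frac{\ep^2}{2|\vu|}\geq\frac12\ep^{4/3}.
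\]
The last inequality follows by considering $|\vu|\geq\ep^{2/3}$ and $|\vu|<\ep^{2/3}$ separately. As $\psi'\geq0$ and $\int_K\psi'\dx=\pi\ep^2$, the left-hand side of \eqref{d3} is at least $\frac\pi2\ep^{10/3}$. This is a contradiction for small $\ep$.
\end{proof}

\subsection{Continuity after an initial layer}

The continuity of $\Div\vu$ can be arranged outside an arbitrarily short initial interval.

\begin{Proposition}\label{P2}
For any $\delta\in(0,T)$, the solutions in Theorem \ref{T1} can be chosen so that $\Div\vu=0$ for $t\geq\delta$.
\end{Proposition}

\begin{proof}
Let $\zeta:[0,T]\to[0,1]$ be smooth, with $\zeta=1$ near $t=0$ and $\zeta=0$ for $t\geq\delta$. Replace $h$ and $\overline\vm$ by
\[
\zeta h+(1-\zeta)\mean{h_0}\qquad\text{and}\qquad \zeta\overline\vm-\zeta'\,\Grad G*h .
\]
Since $\mean{h(t,\cdot)}=\mean{h_0}$, the new pair again satisfies \eqref{I2}, and the proof of Theorem \ref{T1} applies. The new height is constant for $t\geq\delta$, so the claim follows from \eqref{d1}.
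\end{proof}

\section{Concluding remarks}
\label{c}

For large $\Lambda$ our solutions, like those of \cite{FGS}, gain energy at the initial time. They are therefore compatible with the weak-strong uniqueness principle proved there for solutions obeying the energy inequality, which we have not revisited.

The proof uses less regularity than Theorem \ref{T1} assumes. It is enough that $a,\gamma\in C^1(\Omega)$ and that $\vc f$ is continuous. If $h_0$ and $\vu_0$ are merely $C^1$, the same construction gives solutions with $h\in C^1(Q)$ and $\Div(h\vu)\in C(Q)$.

Finally, the argument covers the additional drag $-\gamma_2h|\vu|\vu$ mentioned in \cite{FGS}, with $0\leq\gamma_2\in C^1(\Omega)$. One takes $\beta=\gamma\sqrt{h/\Lambda}+\gamma_2\sqrt{\Lambda/h}$. The constant in Lemma \ref{L1} now depends on $\Lambda$, which matters only for the first subsolution \eqref{I5}. There, the differential equation for $\vc V$ gives
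\[
|\vc V|\leq T\|\vc g-\partial_t\overline\vm\|_\infty+\|\overline\vm\|_\infty ,
\]
and hence $\tn A=O(\sqrt\Lambda)$. Thus $\mathcal R(\vm_1,\tn S_1)=\frac\Lambda2\tn I+O(\sqrt\Lambda)>0$ for large $\Lambda$, and the rest of the proof is unchanged.

\begin{thebibliography}{99}

\bibitem{BMT}
D.~W. Boutros, S.~Markfelder, and E.~S. Titi.
\newblock A generalized framework for $L^r$ convex integration and its application to geophysical models.
\newblock arXiv:2606.12192, 2026.

\bibitem{Ch}
E.~Chiodaroli.
\newblock A counterexample to well-posedness of entropy solutions to the compressible Euler system.
\newblock {\em J. Hyperbolic Differ. Equ.}, {\bf 11}(3):493--519, 2014.

\bibitem{CFK}
E.~Chiodaroli, E.~Feireisl, and O.~Kreml.
\newblock On the weak solutions to the equations of a compressible heat conducting gas.
\newblock {\em Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire}, {\bf 32}(1):225--243, 2015.

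\bibitem{DS1}
C.~De~Lellis and L.~Sz\'ekelyhidi, Jr.
\newblock The Euler equations as a differential inclusion.
\newblock {\em Ann. of Math. (2)}, {\bf 170}(3):1417--1436, 2009.

\bibitem{DS2}
C.~De~Lellis and L.~Sz\'ekelyhidi, Jr.
\newblock On admissibility criteria for weak solutions of the Euler equations.
\newblock {\em Arch. Ration. Mech. Anal.}, {\bf 195}(1):225--260, 2010.

\bibitem{DW}
J.~Demmel and E.~Wiedemann.
\newblock Global existence of admissible weak solutions for the incompressible Euler equations.
\newblock arXiv:2612.15427, 2026.

\bibitem{DFM}
D.~Donatelli, E.~Feireisl, and P.~Marcati.
\newblock Well/ill posedness for the Euler--Korteweg--Poisson system and related problems.
\newblock {\em Comm. Partial Differential Equations}, {\bf 40}:1314--1335, 2015.

\bibitem{Fe}
E.~Feireisl.
\newblock Weak solutions to problems involving inviscid fluids.
\newblock In {\em Mathematical Fluid Dynamics, Present and Future}, Springer Proc. Math. Stat. {\bf 183}, 377--399. Springer, Tokyo, 2016.

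\bibitem{FGS}
E.~Feireisl, P.~Gwiazda, and A.~\'Swierczewska-Gwiazda.
\newblock On weak solutions to the 2D Savage--Hutter model of the motion of a gravity driven avalanche flow.
\newblock arXiv:1502.06223, 2015. All references are to this version.

\bibitem{GTN}
J.~M.~N.~T. Gray, Y.-C. Tai, and S.~Noelle.
\newblock Shock waves, dead zones and particle-free regions in rapid granular free-surface flows.
\newblock {\em J. Fluid Mech.}, {\bf 491}:161--181, 2003.

\bibitem{Gw1}
P.~Gwiazda.
\newblock An existence result for a model of granular material with non-constant density.
\newblock {\em Asymptot. Anal.}, {\bf 30}(1):43--60, 2002.

\bibitem{Gw2}
P.~Gwiazda.
\newblock On measure-valued solutions to a two-dimensional gravity-driven avalanche flow model.
\newblock {\em Math. Methods Appl. Sci.}, {\bf 28}(18):2201--2223, 2005.

\bibitem{HWP}
K.~Hutter, Y.~Wang, and S.~P. Pudasaini.
\newblock The Savage--Hutter avalanche model: how far can it be pushed?
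\newblock {\em Philos. Trans. R. Soc. Lond. Ser. A}, {\bf 363}(1832):1507--1528, 2005.

\bibitem{LXX}
T.~Luo, C.~Xie, and Z.~Xin.
\newblock Non-uniqueness of admissible weak solutions to compressible Euler systems with source terms.
\newblock {\em Adv. Math.}, {\bf 291}:542--583, 2016.

\bibitem{Sz}
L.~Sz\'ekelyhidi, Jr.
\newblock From isometric embeddings to turbulence.
\newblock Lecture notes, Universit\"at Leipzig.

\end{thebibliography}

\end{document}
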